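\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\title{A SHORT PROOF OF THE REGULAR BASIS THEOREM FOR CLOSED SETS OF PERMUTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{exx}{Example}
\newenvironment{example}{\begin{exx}\rm}{\end{exx}}
\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\maketitle

\begin{abstract}
Albert, Atkinson and Ru\v{s}kuc showed that a closed set of permutations
of bounded rank is regular exactly when its basis is regular. Their
theorem, with its algorithmic consequences, is proved here by exchanging
one suffix of a permutation for another. No transducers are needed.
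\end{abstract}

\section{Introduction}

A device that rearranges a stream of data, holding at most $k$ items at
once, has at most $k$ choices for its next output. The permutations it
produces can therefore be written as words over $k$ letters, and one may
ask when these words are recognised by a finite automaton. Albert,
Atkinson and Ru\v{s}kuc \cite{AAR} answered this question in terms of
forbidden patterns. The purpose of this paper is to give a simpler proof
of their result.

A permutation $\pi$ \emph{involves} a permutation $\sigma$ if some
subsequence of $\pi$ is order isomorphic to $\sigma$, and does so
\emph{properly} if also $\sigma\neq\pi$. We admit the empty permutation
$\epsilon$. A set $\X$ of permutations is \emph{closed} if it contains
everything involved in its members. Its \emph{basis} is the set, possibly
infinite, of minimal permutations outside $\X$. The main theorem of
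\cite{AAR} (Theorem \ref{basis} below) says that, under the rank encoding,
regularity passes in both directions between a bounded closed set and its
basis.

The proof in \cite{AAR} works out how a code changes, letter by letter,
when terms of the permutation are deleted. It develops one scanning
algorithm for a single deletion and another for many deletions, reduces
each to a finite transducer, and composes the transducers with automata.
Albert, Linton and Ru\v{s}kuc \cite{ALR} later took the language-theoretic
approach to the more general insertion encoding. For that encoding Vatter
\cite{Vat} gave a regularity proof based on the Myhill--Nerode theorem. It
uses the length of the longest basis element, and so is confined to finite
bases. In the related setting of geometric grid classes, Braunfeld
\cite{Bra} obtains automata by translation from monadic second-order
logic.

Like Vatter we shall use the Myhill--Nerode theorem, but we allow any
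regular basis. The saving over \cite{AAR} is that the effect of a deletion
on a code is never calculated. We need only know that two sequences have
codes with the \emph{same} prefix, and after a suitable relabelling this
is immediate from the definition of rank. One proposition then gives both
directions of the theorem.

Two further debts should be recorded. The set of small terms used in our
proof carries the same information as the $(0,1)$ state vector of the
second transducer in \cite{AAR}. Also, describing an object by the types
of its subsets is a familiar device from the composition method in logic
\cite{She}, although no result of that theory is required.

Section \ref{bounded} contains the proof. Section \ref{monotone}, which is
independent of it, gives a brief treatment of the other family studied in
\cite{AAR}, the monotone segment sets.

We end the introduction with the textbook facts that we need (see
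\cite{HU}). Regular languages are effectively closed under Boolean
operations, reversal and homomorphisms, and their emptiness and finiteness
are decidable. They have linear time recognisers and, by counting paths in
a deterministic automaton, rational generating functions. For a language
$L$ over a finite alphabet write
\[
v\equiv_L v' \quad\mbox{if}\quad
(uv\in L \Longleftrightarrow uv'\in L)\ \mbox{ for every word }u .
\]
The \emph{Myhill--Nerode theorem} states that $L$ is regular if and only
if $\equiv_L$ has finitely many classes. The classes are then the states
of the minimal automaton that reads $L$ from right to left, with
transitions $[v]\mapsto[av]$.

This automaton can be computed from a membership test for $L$ and an upper
bound $N$ on the number of classes. Indeed, in a minimal automaton with at
most $N$ states, words of length less than $N$ suffice to reach every
state and to distinguish any two states.

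\section{Bounded classes}\label{bounded}

In a finite sequence $\sigma$ of distinct real numbers, the \emph{rank} of
a term is one more than the number of smaller terms to its right. The
\emph{code} $E(\sigma)$ is the word that lists the ranks in order. By
inserting terms from right to left we see that two sequences have the same
code exactly when they are order isomorphic. A suffix of a code is the
code of the corresponding suffix of the sequence.

For $k\geq 1$ put $[k]=\{1,\ldots,k\}$, and let $\Omega_k$ be the set of
permutations whose codes lie in $[k]^*$. Deleting terms cannot increase a
rank, so $\Omega_k$ is closed. A subset $\Y$ of $\Omega_k$ is called
\emph{regular} if $E(\Y)$ is a regular language, and an automaton for $\Y$
means one that accepts $E(\Y)$.

\subsection{Exchanging suffixes}

We shall use integers for the terms of a suffix and fit the earlier terms
into the gaps between them. The same prefix can then be placed, unaltered,
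in front of different suffixes.

\begin{lemma}\label{exchange}
Let $\alpha$ be a sequence of distinct non-integers less than $k$. Let
$\beta$ and $\beta'$ be sequences of distinct positive integers having the
same set of terms less than $k$. Then there is a word $w$ such that
\[
E(\alpha\beta)=wE(\beta)\quad\mbox{and}\quad E(\alpha\beta')=wE(\beta').
\]
\end{lemma}
\begin{proof}
Each term of $\alpha$ has the same smaller terms to its right in
$\alpha\beta$ as in $\alpha\beta'$.
\end{proof}

\begin{example}
Let $k=3$. The permutation $3154276$ is order isomorphic to $\alpha\tau$,
where $\alpha=(\frac32,\frac12,\frac52)$ and $\tau=2143$. The subsequence
$\beta=243$ of $\tau$ has the same terms less than $3$ as $\beta'=32$.
Accordingly $E(\alpha\beta)=212\,121$ and $E(\alpha\beta')=212\,21$.
\end{example}

For $\Y\subseteq\Omega_k$ define
\[
\Y^+=\{\pi\in\Omega_k\mid \pi\mbox{ properly involves a member of }\Y\}.
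\]

\begin{proposition}\label{up}
If $\Y\subseteq\Omega_k$ is regular then so is $\Y^+$, and an automaton
for $\Y^+$ can be computed from one for $\Y$.
\end{proposition}
\begin{proof}
Put $L=E(\Y)$ and $M=E(\Y^+)$, and let $\equiv_L$ have $m$ classes on
$[k]^*$. Let $\beta$ be a subsequence (not relabelled) of a permutation
$\tau\in\Omega_k$. The \emph{type} of $\beta$ records
\begin{enumerate}
\item its set of terms less than $k$,
\item the $\equiv_L$-class of $E(\beta)$, and
\item whether $\beta$ is the whole of $\tau$.
\end{enumerate}
There are at most $2^km$ types. We claim that if the subsequences of
$\tau,\tau'\in\Omega_k$ give the same set of types then
$E(\tau)\equiv_M E(\tau')$.

Suppose that $uE(\tau)\in M$. Relabel the permutation with this code,
preserving order, as $\alpha\tau$ where $\alpha$ consists of non-integers
less than $|\tau|+1$. All terms of $\alpha$ are less than $k$, since a
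larger one would be followed by $1,\ldots,k$ and have rank exceeding $k$.
By item 3 the whole of $\tau$ has the same type as the whole of $\tau'$,
so Lemma \ref{exchange} gives
\[
E(\alpha\tau')=uE(\tau')\in[k]^* .
\]
Now $\alpha\tau$ has a proper subsequence $\gamma\beta$ with code in $L$,
where $\gamma$ is taken from $\alpha$ and $\beta$ from $\tau$. Choose a
subsequence $\beta'$ of $\tau'$ with the same type as $\beta$. By item 1
and Lemma \ref{exchange}, there is a word $w$ with
\[
E(\gamma\beta)=wE(\beta)\quad\mbox{and}\quad E(\gamma\beta')=wE(\beta').
\]
Hence $E(\gamma\beta')\in L$ by item 2, and $\gamma\beta'$ is a proper
subsequence of $\alpha\tau'$ by item 3. Thus $uE(\tau')\in M$, and the
claim follows by symmetry.

The words that are not codes are all $\equiv_M$-equivalent, since none is
a suffix of a word of $M$. So $\equiv_M$ has at most $2^{2^km}+1$ classes,
and $M$ is regular. This bound is computable, and membership of $M$ can be
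tested by decoding a word and trying all proper subsequences. An automaton
for $M$ can therefore be computed.
\end{proof}

In particular $\Omega_k=\{\epsilon\}\cup\{\epsilon\}^+$ is regular.

\subsection{The regular basis theorem}

The basis of a closed subset of $\Omega_k$ need not lie in $\Omega_k$, but
it does lie in $\Omega_{k+1}$. For if a permutation has a term of rank at
least $k+2$, then deleting any other term leaves a permutation that is
still outside $\Omega_k$. The theorem holds both for the full basis and
for the part of it within $\Omega_k$.

\begin{theorem}[Albert, Atkinson and Ru\v{s}kuc]\label{basis}
Let $\X\subseteq\Omega_k$ be closed, with basis $\B$. If one of $\X$, $\B$
and $\B\cap\Omega_k$ is regular then all three are, and from an automaton
for one we can compute automata for the others.
\end{theorem}
\begin{proof}
Put $\Y=\Omega_k\setminus\X$ and $\B_k=\B\cap\Omega_k$. Since $\X$ and
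$\Omega_k$ are closed, $\Y$ is closed upwards in $\Omega_k$ and $\B_k$ is
its set of minimal elements. That is,
\[
\B_k=\Y\setminus\Y^+\qquad\mbox{and}\qquad \Y=\B_k\cup\B_k^+ .
\]
By Proposition \ref{up} we can pass from an automaton for $\X$ to one for
$\B_k$, and back. The same argument with $k+1$ in place of $k$ deals with
$\B\cap\Omega_{k+1}=\B$.
\end{proof}

The consequences drawn in \cite{AAR} also follow.

\begin{corollary}
Given an automaton for $L\subseteq[k]^*$, one can decide whether $L$
encodes a closed set and, if so, whether that set has a finite basis.
\end{corollary}
\begin{proof}
First test whether $L\subseteq E(\Omega_k)$. If so, write $L=E(\X)$. Then
$\X$ is closed exactly when $\X\cap(\Omega_k\setminus\X)^+$ is empty. In
that case compute an automaton for the basis and test its language for
finiteness.
\end{proof}

\begin{corollary}
A closed subset of $\Omega_k$ whose basis is regular (for instance,
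finite) has a rational generating function and a linear time membership
test.
\end{corollary}
\begin{proof}
The set is regular, and $E$ is one-to-one and length preserving on
permutations. It remains only to compute $E(\pi_1\ldots\pi_n)$ in linear
time. Keep an increasing list of the $k$ least positive integers not yet
read. If $\pi_i$ is absent from the list, reject. Otherwise its position
in the list is its rank; remove it and append $k+i$.
\end{proof}

\section{Monotone segment sets}\label{monotone}

Fix a sequence of signs $\phi=f_1\ldots f_k$. For a word
$c=c_1\ldots c_n$ over $[k]$, let $D(c)$ be the permutation that lists the
sets $\{i\mid c_i=j\}$ for $j=1,\ldots,k$ in turn, the $j$th increasing if
$f_j=+$ and decreasing if $f_j=-$. The image of $D$ is denoted by
$\W_\phi$. Deleting the $i$th letter of $c$ deletes the value $i$ from
$D(c)$, up to relabelling.

The treatment of $\W_\phi$ in \cite{AAR} uses a finite basis theorem from
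\cite{AMR} and a case analysis of greedy encodings. As in \cite{AABRV}, we
appeal instead to Higman's theorem \cite{Hig} and select a least encoding.
Applying that theorem to \emph{pairs} of encodings makes the selection
immediate.

Higman's theorem says that the words over a finite alphabet contain no
infinite antichain in the subsequence order. A language closed under
deletion of letters is therefore defined by finitely many forbidden
subsequences, and so is regular.

\begin{theorem}[Albert, Atkinson and Ru\v{s}kuc]
If $\X\subseteq\W_\phi$ is closed then $D^{-1}(\X)$ is regular, and $\X$
has a rational generating function and a linear time membership test.
\end{theorem}
\begin{proof}
Regard a pair of words of equal length as a word over $[k]\times[k]$. The
language
\[
P=\{(c,d)\mid D(c)=D(d)\in\X\}
\]
is closed under deletion of letters, hence regular. So its projection on
the first coordinate, $D^{-1}(\X)$, is regular. The pairs $(c,d)$ in which
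$d$ precedes $c$ lexicographically form a regular language $Q$. Removing
the first projection of $P\cap Q$ from $D^{-1}(\X)$ leaves a regular
language consisting of the least encoding of each member of $\X$. Thus the
generating function is rational.

To test a permutation $\pi$, cut off $k$ successive segments (possibly
empty) with the directions prescribed by $\phi$, each as long as possible.
By induction the $j$th ends no earlier than the $j$th segment of any valid
segmentation. So in linear time we either find that $\pi\notin\W_\phi$ or
obtain a word $c$ with $D(c)=\pi$, which we give to an automaton for
$D^{-1}(\X)$.
\end{proof}

\section{Final remarks}

Theorem \ref{basis} rests on one feature of $\Omega_k$: wherever a
permutation is cut, only the $k-1$ smallest terms after the cut can lie
below a term before it. The argument may therefore be useful for other
encodings in which the two sides of a cut interact in a bounded number of
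ways.

What has been simplified is the proof, and no gain in running time is
claimed. Proposition \ref{up} finds its automaton by exhaustive testing,
and for practical calculation the explicit constructions of
\cite{AAR,Vat} remain preferable.

\end{document}
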